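\documentclass[11pt]{article}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\conv}{\mathrm{conv}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\begin{document}

\title{Blockers for Simple Hamiltonian Paths in Geometric Graphs:\\ Beyond the Square Root}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a complete geometric graph on $n$ points in general position. Perles asked how many edges must be removed from $G$ to destroy all its simple (non-crossing) Hamiltonian paths. In convex position the answer is $\lceil n/2\rceil$. For arbitrary point sets the best lower bound, due to \v{C}ern\'y, Dvo\v{r}\'ak, Jel\'inek and K\'ara, was of order $\sqrt n$. We raise it to $\Omega(n^{3/5}/\log^6 n)$. The same bound holds for simple Hamiltonian cycles whenever half of the points have half-plane depth greater than $\log^2 n$.
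\end{abstract}

\section{Introduction}

The vertices of a geometric graph are points in the plane, no three on a line, and its edges are straight segments. The graph is \emph{simple} if no two of its edges cross. Let $G$ be the complete geometric graph on a set $P$ of $n$ points.

\begin{definition}
An \emph{SHP} is a simple Hamiltonian path of $G$. A set of edges is \emph{blocking} if every SHP uses one of them, and a \emph{blocker} is a blocking set with as few edges as possible. We write $\beta(n)$ for the least size of a blocker over all $n$-point sets $P$.
\end{definition}

The following Tur\'an-type question was asked by Perles (see~\cite{CDJK}).

\begin{question}
How large is $\beta(n)$?
\end{question}

For points in convex position, Keller and Perles~\cite{KP16,KP18} showed that the blockers have $\lceil n/2\rceil$ edges and described all of them. Thus $\beta(n)\le\lceil n/2\rceil$. For two related families the bound for convex position is known to hold for all point sets: it takes at least $n/2$ edges to block the simple perfect matchings~\cite{A10}, and $n-1$ edges to block the simple spanning trees~\cite{KPRU}. For SHPs, the best general bound we know of dates from 2003.

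\begin{theorem}[\cite{CDJK}]
$\beta(n)=\Omega(\sqrt n)$.
\end{theorem}

Two difficulties stand in the way of an improvement. The proof for convex position uses linearly many edge-disjoint SHPs, whereas in general position only three are known to exist~\cite{KKLV}. Also, the edges among $O(\sqrt n)$ suitably chosen vertices can form a blocking set~\cite{CDJK}. So an argument that records only which vertices touch a removed edge cannot pass $\sqrt n$.

In this paper we improve the exponent. Logarithms are to base $2$.

\begin{theorem}\label{Thm:Main}
There is a constant $c>0$ such that every complete geometric graph on $n\ge3$ vertices still contains an SHP after the removal of any set of at most $cn^{3/5}/\log^6 n$ edges.
\end{theorem}

In convex position a single edge blocks all simple Hamiltonian cycles. This changes when enough points lie slightly inside. The \emph{depth} of $p$ in $P$ is the least number of points of $P$ in an open half-plane with $p$ on its boundary.

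\begin{theorem}\label{Thm:Cycle}
Suppose that at least half of the points of $P$ have depth greater than $\log^2n$. After the removal of at most $cn^{3/5}/\log^6 n$ edges, $G$ still contains a simple Hamiltonian cycle, as well as an SHP between any two prescribed vertices of $\conv(P)$.
\end{theorem}

We do not reach a linear bound, and whether $\beta(n)=\Omega(n)$ remains open.

\medskip

The proof repeatedly cuts the point set by a line that halves both the deep points and the removed edges. This works unless a cut exposes many deep points, in which case these contain a long convex chain. The main work is to handle a set with such a chain (Section~\ref{sec:chain}). We walk along a short part of the chain and visit the other points in a fan. Sliding the starting point gives many fans, and we show that the removed edges spoil only some of them. The fans play the role of the parallel classes of~\cite{KP16}.

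Some tools are borrowed. Sheyn and Tessler~\cite{ST} halve points and removed edges simultaneously in the matching problem. Paths obtained by peeling a convex hull go back to~\cite{HS,AGHNR}. Observation~\ref{Obs:Assign} adapts the duality between assignments and power diagrams~\cite{AHA}, and Observation~\ref{Obs:Glue} uses the standard argument for non-crossing Euler tours.

\section{Notations and Observations}

We call the removed edges \emph{forbidden}. For a point set $Q$, let $e(Q)$ be the number of forbidden edges with both ends in $Q$. The ends of these edges are \emph{red} and the other points of $Q$ are \emph{blue}. A \emph{corner} of $Q$ is a vertex of $\conv(Q)$. A small perturbation changes neither crossings nor depths. So we assume that no two lines spanned by the points are parallel and no three meet outside the set.

\begin{definition}
Let $T$ be a set of an even number of corners of $Q$, called \emph{terminals}. A \emph{closure} is a non-crossing perfect matching of $T$, which we draw by disjoint arcs outside $\conv(Q)$. A \emph{solution} for a closure $\mu$ is a simple graph on $Q$ without forbidden edges that forms, together with $\mu$, a single cycle through all of $Q$. The pair $(Q,T)$ is \emph{solvable} if every closure has a solution.
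\end{definition}

For $|T|=2$ a solution is an SHP between the terminals. For $T=\emptyset$ it is a simple Hamiltonian cycle.

\begin{observation}\label{Obs:Free}
If $e(Q)=0$ and $T\neq\emptyset$, then $(Q,T)$ is solvable.
\end{observation}

\begin{proof}
If $T=\{u,v\}$, take intersecting lines that touch $\conv(Q)$ only at $u$ and only at $v$, and sort $Q$ by angle about their common point. Otherwise choose cyclically consecutive terminals $u,v$ not matched by $\mu$. Join them by an SHP of the points in the closed half-plane bounded by $uv$ that has no other terminal. Delete these points, match the former partners of $u$ and $v$, and use induction.
\end{proof}

A \emph{decomposition} of $(Q,T)$ is a cover of $Q$ by \emph{pieces} of two kinds: subsets of $Q$, called \emph{cells}, and simple paths without forbidden edges, called \emph{links}. A point that belongs to more than one piece is a \emph{joint}. We require the following.
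\begin{enumerate}
\item The links and the convex hulls of the cells meet one another only in joints, or in the segment between two joints.
\item Every joint belongs to exactly two pieces and is not in $T$.
\item The joints and terminals of a link are its two ends. Those of a cell $Q_i$ form a nonempty even set $T_i$ of corners of $Q_i$.
\end{enumerate}

\begin{observation}\label{Obs:Glue}
Suppose that all pairs $(Q_i,T_i)$ are solvable, and that the links, the hulls of the cells and the arcs of $\mu$ have a connected union. Then $\mu$ has a solution.
\end{observation}

\begin{proof}
Draw a non-crossing perfect matching $\lambda_i$ of each $T_i$. Together with the links and $\mu$, these form a family of closed curves. If there are several curves, then by connectedness some $T_i$ has cyclically consecutive points $u,v$ on different curves. Replacing $uu',vv'\in\lambda_i$ by $uv,u'v'$ keeps $\lambda_i$ non-crossing and merges the two curves. So we may assume there is one curve.

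Now treat the cells in turn. When $\lambda_i$ is deleted, the rest of the curve consists of disjoint arcs that avoid the interior of $\conv(Q_i)$. They define a closure of $T_i$, and we replace $\lambda_i$ by a solution for it.
\end{proof}

A \emph{chain} $\Gamma$ is a path on points of $Q$ that is the graph of a convex function. We traverse it from left to right. A point \emph{sees} an edge of $\Gamma$ if it lies strictly below the line of that edge. The edges seen by a point are consecutive. Hence the point has at most two \emph{tangent vertices}, at which it sees exactly one of the two edges.

\begin{observation}\label{Obs:Shallow}
Suppose every $p\in W$ lies on the boundary of an open half-plane $H_p$ containing fewer than $d$ points of $W$, and that this boundary is not vertical and contains no other point of $W$. Then, possibly after a reflection in the $x$-axis, at least $|W|/4d$ points of $W$ form a chain, and each of their half-planes is a lower half-plane that misses this chain.
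\end{observation}

\begin{proof}
The digraph of pairs $(p,q)$ with $q\in H_p$ has out-degrees less than $d$, so it has an independent set of size at least $|W|/2d$. Keep the majority of its points, according to whether $H_p$ is a lower or an upper half-plane.
\end{proof}

By a slight rotation, the half-plane that determines the depth of a point can always be given such a boundary.

\begin{observation}\label{Obs:Assign}
Let $E$ be a set of edges of a chain, and let $S$ be a set of points each of which sees an edge of $E$. Suppose that $S$ has at most $\rho$ red points, and that each of them sees at least $\rho$ edges of $E$. Then there are convex regions $R_e$ $(e\in E)$ with disjoint interiors, where $R_e$ contains $e$ and lies on or below its line, such that $S$ can be distributed among them with at most one red point for each.
\end{observation}

\begin{proof}
Let $f_e$ be the signed distance below the line of $e$. There is an injection $\phi$ that maps every red point to an edge it sees. Choose one that maximizes $\sum_p\log f_{\phi(p)}(p)$. By duality for the assignment problem there are $\lambda_e>0$ with $\lambda_{\phi(p)}f_{\phi(p)}(p)\ge\lambda_ef_e(p)$ for all red $p$ and all $e\in E$. Put
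\[
R_e=\{x: f_e(x)\ge0\text{ and }\lambda_ef_e(x)\ge\lambda_gf_g(x)\text{ for all }g\in E\}.
\]
Give each red $p$ to $R_{\phi(p)}$, and every other point to any region that contains it.
\end{proof}

\section{Point Sets with a Long Convex Chain}\label{sec:chain}

\begin{proposition}\label{Prop:Chain}
There is an absolute constant $C$ with the following property. Let $t,w$ be integers with $|T|+2\le t\le w$ and $e(Q)\le w^3$. Let $\Gamma$ be a chain in $Q$ with at least $Ct^3w^5$ vertices, and let $\tau$ be the number of terminals that do not see all its edges. If at least $\tau+2$ points of $Q$ see all edges of $\Gamma$, then $(Q,T)$ is solvable.
\end{proposition}

\begin{proof}
We construct a decomposition in which every cell has at most one red point. After a slight rotation, no two points have the same abscissa. Put $k=9tw$ and $h=20tk$. All implied constants are absolute.

\step{Step 1: Blocks and ranks.}
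The \emph{traces} of a point are its tangent vertices and the point of $\Gamma$ with the same abscissa, if there is one. The terminals have fewer than $3t$ traces. So we may replace $\Gamma$ by a subchain with at least $Ct^2w^5/4$ vertices that contains none of them. Each terminal now sees all edges or none, and $\tau$ has not increased.

Recolor red the terminals, $\tau+2$ points that see all edges, and the last $100w^3$ vertices of $\Gamma$. There are now $r\le104w^3$ red points. Put \emph{marks} on $\Gamma$, counted with multiplicity:
\begin{enumerate}
\item[(M1)] at the traces of every red point;
\item[(M2)] for every forbidden edge, at the abscissas of its ends and where its line crosses $\Gamma$;
\item[(M3)] where $\Gamma$ crosses a line through a terminal and another red point.
\end{enumerate}
A line crosses $\Gamma$ at most twice, so there are $O(tw^3)$ marks.

Divide the vertices of $\Gamma$ into groups of $2h$ consecutive ones. The groups whose subchains have no mark are the \emph{blocks} $B_1,B_2,\ldots$ There are at least $(C/1440-O(1))w^4$ blocks. The vertices of a block are blue, and a red point sees all its edges or none. Pair the vertices of each block into $h$ disjoint edges of $\Gamma$, called \emph{sides}. Let $a_i,b_i$ be the first and last vertices of $B_i$. \emph{Gap} $i$ is the part of $\Gamma$ between $b_i$ and $a_{i+1}$.

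Let $v$ be a vertex of a block. The \emph{order from $v$} is the clockwise order about $v$, starting from the left, of the points on or above the line of its side. We will use the following fact.
\begin{itemize}
\item[$(*)$] If $v'$ is a later vertex of $\Gamma$ and $p$ follows $v'$ in the order from $v$, then $p$ has a trace between $v$ and $v'$. The same holds if $v'$ is an earlier vertex and $p$ precedes $v'$.
\end{itemize}
Indeed, in the first case $p$ is below the line $vv'$ and to the right of $v$. If it is also to the right of $v'$, it sees the edge ending at $v'$ but not the side at $v$. The second case is symmetric.

Let $n_i\ge100w^3$ be the number of red points that see no edge of $B_i$. The position of such a point among them, in the order from $b_i$, is its \emph{rank at $i$}.

\step{Step 2: Choosing a window.}
Call a point \emph{heavy} if it lies on more than $w$ forbidden edges, and \emph{light} otherwise. For $j\ge1$ define:
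\begin{itemize}
\item $X_i$, the ends of the forbidden edges that have an (M2) mark in gap $i$;
\item $A_{i,j}$, the red points whose rank at $i$ is in $(2jk,(2j+1)k]$;
\item $D_{i,j}$, the red points inside the triangle $b_ia_{i+1}f$ for at least $w$ points $f\in A_{i,j}$;
\item $L_{i,j}$, the red points of rank at most $(2j+1)k$ at $i$ and greater than $(2j+2)k$ at $i+1$.
\end{itemize}
The pair $(i,j)$ is \emph{bad} if $A_{i,j}$ contains a point of $X_i$, or a point joined by a forbidden edge to a light point of $X_i$, or if $D_{i,j}$ contains a heavy point.

Fix a red point $p$. If $p$ is inside the triangle $b_ia_{i+1}f$, then the line $fp$ crosses gap $i$. So $p$ belongs to at most $2r/w$ of the sets $D_{i,j}$. Another red point $f$ can raise the rank of $p$ from $i$ to $i+1$ only if the line $fp$ separates $b_i$ from $b_{i+1}$, or if $f$ sees $B_i$ but not $B_{i+1}$. This happens for at most three values of $i$, so $p$ belongs to at most $3r/k$ of the sets $L_{i,j}$. Therefore
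\[
\sum_{i,j}\bigl(|D_{i,j}|+|L_{i,j}|\bigr)=O(w^5).
\]
Since $\sum_i|X_i|\le8w^3$ and there are at most $2w^2$ heavy points, the number of bad pairs is at most $8w^3(1+w)+2w^2\cdot2r/w=O(w^4)$.

For $i\ge0$ put $J=\lfloor n_{i+1}/2k\rfloor-1=O(w^2/t)$. The \emph{window} starting at $B_{i+1}$ is the part of $\Gamma$ from $a_{i+1}$ to $b_{i+J+1}$, and it \emph{owns} the pairs $(i+j,j)$ with $1\le j\le J$. A pair is owned by at most one window, and a mark lies in $O(w^2/t)$ windows. Hence all but $O(w^4)$ starting blocks give a window such that:
\begin{enumerate}
\item[(W1)] it owns no bad pair;
\item[(W2)] it contains at most $w$ marks;
\item[(W3)] the sum of $|D_{i+j,j}|+|L_{i+j,j}|$ over $1\le j\le J$ is at most $w$.
\end{enumerate}
For large $C$ such a window exists. Renumber its blocks $B_1,\ldots,B_{J+1}$, discard the others, and write $A_j,D_j,L_j$ for $A_{j,j},D_{j,j},L_{j,j}$.

Let $K$ be the convex region on or above the lines of all sides. A red point is \emph{near} if it has a trace in the window. There are at most $w$ near points, and none is a terminal. Every other red point either sees no edge of the window and lies in $K$, or sees all of them. In the latter case we call it \emph{outer}. There are between $\tau+2$ and $4w^3$ outer points. Note also that
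\[
|n_j-n_1|\le w\qquad\text{and}\qquad n_1-4k<2Jk\le n_1-2k .
\]

For $j\le J$, more than $w$ red points follow all of $A_j$ in the order from $b_j$, and one of them is not near. By $(*)$, \emph{the points of $A_j$ precede all later vertices of the window.}

Put $q=t+\lceil4w^3/k\rceil+2$. Since $2\le t\le w$, we have $2(J-q)k>n_1-71w^3>0$. By $(*)$, each of the $\tau$ terminals in $K$ precedes the last $100w^3$ vertices of $\Gamma$. Hence \emph{its rank at $J-q$ is at most $2(J-q)k$.}

\step{Step 3: The cells inside $K$.}
We treat $B_1$, gap $1$, $B_2$, gap $2$, and so on. Let $R$ be the set of points not yet used, initially $Q\cap K$. Its convex hull will always be disjoint from the pieces already built. We also maintain the following property.
\begin{itemize}
\item[$(**)$] A red point used at block $i\le J$ or at gap $i$ is near, or lies in $D_i$, or has rank at most $(2i+1)k$ at $i$.
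\end{itemize}

Suppose we have reached $B_j$, with $j\le J$. Split $A_j$ into $t$ runs of $9w$ consecutive ranks, and choose a run without terminals. In the order from $b_j$, let $F$ consist of the points of $R$ from the first to the last member of this run, and let $Y$ consist of the points of $R$ before it. For $j=J+1$ put $Y=R$.

\emph{The set $F$ has at least $6w$ red points.} A point of $A_j$ outside $K$ is near. A point of $A_j$ that was used earlier is, by $(**)$, near or in some $D_i$ or in some $L_i$. So at most $3w$ points of $A_j$ are missing from $R$.

\emph{The set $Y$ has at most $5k$ red points.} This is clear for $j=1$. For $1<j\le J$, the points of rank at most $2(j-1)k$ at $j-1$ are not in $R$, and all but $2w$ of them have rank at most $2jk$ at $j$. This leaves at most $3k+2w$ red points for $Y$. For $j=J+1$ the number is at most $n_J-2Jk\le4k+w$.

We divide $Y$ into \emph{inner cells} by cuts at the left ends of the sides of $B_j$, from left to right. For a \emph{cut at $v$}, let $p$ be the first remaining red point of $Y$ in the order from $v$. The new cell consists of $v$, the remaining points of $Y$ before $p$, and, if we wish, $p$ itself. If no red point remains, we take $v$ and the remaining points to its left. By $(*)$, every cut separates the earlier vertices of $B_j$ from the later ones. We never cut at the first or last side of a block, and what remains of $Y$ at the end is the final cell.

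Normally we cut at every opportunity and include $p$. The exceptions create \emph{slots}. A slot is a run of $8k$ consecutive sides whose ends all lie in one cell, and it is obtained by skipping cuts.
\begin{itemize}
\item If $p$ is a terminal, we skip $8k$ cuts before including it. By (M3), it is still the first red point.
\item The first cell of $B_1$ and the final cell of $B_{J+1}$ each get one slot and no red point.
\item In each of $B_{J-q+1},\ldots,B_J$, one cell gets two slots and no red point.
\end{itemize}
The $\tau+2$ slots of the first two kinds are \emph{compulsory}, and the $2q$ slots of the third kind are \emph{optional}. A block has at most $t$ slots and $5k$ red points to place, so its $h$ sides suffice, and its final cell has no red point. The links built below contain no terminals, so all terminals in $K$ are placed by block $B_{J-q}$. Thus the optional slots come after all compulsory slots except the last.

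\step{Step 4: Crossing a gap.}
We now build a link from $b=b_j$ to $a=a_{j+1}$. Write $X=X_j$, so that $|X|\le2w$. Let $Z$ be the set of points of $K$ strictly below the line $ba$. They lie in the vertical strip between $b$ and $a$. By (W2), the red ones are near and light. If a forbidden edge has an end in $Z$, or its line meets the segment $ba$, then both its ends are in $X$. By (W1), $F\cap X=\emptyset$.

Start with $S=R\setminus(Y\cup\{b\})$. We will delete points from $S$, keeping $a$ and at least $w$ red points of $F$. Consider $S$ in the order from $b$, in which $F\cap S$ is an initial segment. The \emph{front} is the counterclockwise boundary path of $\conv(S)$ from the first point to $a$. It begins with the part of the boundary visible from $b$, and any further edges have their ends in $Z\cup\{a\}$. It has three properties.
\begin{enumerate}
\item[(F1)] An edge of the front with an end outside $X$ is not forbidden. Indeed, the line of an edge visible from $b$ meets the segment $ba$.
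\item[(F2)] The vertices of the front that lie in $F$ form an initial segment of it.
\item[(F3)] Let $u\notin F\cup\{a\}$ be a vertex of the front, and let $f\in F\cap S$. Then $u\in Z$, or $u$ is inside the triangle $baf$. Indeed, if $u\notin Z$, then $u$ is visible from $b$ and comes between $f$ and $a$, while the segment $fa$ lies in $\conv(S)$.
\end{enumerate}
In either case of (F3), the edge $uf$ is not forbidden, since $f\notin X$. Moreover, a vertex $u\in X$ of the front lies in $Z$ or in $D_j$, so it is light. By (W1), \emph{no forbidden edge joins such a vertex to any point of $F$.}

The link first goes from the blue point $b$ to the last vertex of the front that lies in $F$. Its current end $p$ will always be a vertex of the front, with two invariants: no vertex before $p$ on the front lies in $X$, and if $p\in F$ then its successor $p^+$ on the front is not in $F$.

While $p\ne a$, delete $p$ from $S$. Let $v_1$ be the former predecessor of $p$ on the front, or the new first point if $p$ had no predecessor. Let $v_1,\ldots,v_l=p^+$ be the part of the new front from $v_1$ to $p^+$. All these vertices are visible from $p$. Extend the link as follows.
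\begin{enumerate}
\item[(a)] If $p\in F$, go to the first $v_i$ in $X$, or to $p^+$ if there is none.
\item[(b)] If $p\notin F$ and none of $p,v_1,\ldots,v_{l-1}$ is in $X$, go to $p^+$.
\item[(c)] Otherwise, go to the last $v_i$ in $F$, or to $v_1$ if there is none.
\end{enumerate}
In case (c), $p$ had a predecessor, so $v_1\notin X$. The new edge is thus never forbidden, by (F1) and the two statements that follow (F3). The invariants are preserved, by (F2).

Each use of (c) deletes a point of $X$ or makes a point of $X$ a corner of $S$ for the first time. So (c) is used at most $4w$ times. The link enters $F$ only at the start and through (c), so it uses at most $4w+1$ points of $F$. Hence at least $w$ red points of $F$ do remain throughout, and the process continues until it reaches $a$.

Each new edge lies in the old hull of $S$ and meets the new hull only at its end. So the link is simple, and it avoids the hull of the new set $R=S\setminus\{a\}$. By (F3), each of its interior vertices lies in $F$, or in $Z$, or inside the triangle $baf$ for at least $w$ red points $f\in F$. This gives $(**)$. It also shows that none of them is a terminal or a vertex of a later block, since such points are corners of $Q\cap K$ and lie outside $F\cup Z$.

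\step{Step 5: The cells outside $K$.}
Each side lies on its own edge of $K$. Let $v$ be a vertex of $K$ and $c$ an outer point. The line $vc$ has the sides before $v$ on its \emph{left} and the other sides on its \emph{right}. Since $c$ sees all sides, the ray from $v$ away from $c$ lies in $K$. The \emph{order from $v$} on the outer points puts $p$ before $c$ if $p$ is left of $vc$. We need two facts.
\begin{enumerate}
\item[(O1)] If $p$ is right of $vc$ and sees a side before $v$, then it sees the first side after $v$. The mirror statement holds too. Indeed, the segment from the side seen by $p$ to $p$ starts above the line of the first side after $v$. It crosses $vc$ outside $K$, hence below that line, and so it ends below that line.
\item[(O2)] If an outer point $p$ precedes a terminal $u$ in the order from $v$, it does so from every later vertex of $K$. Otherwise the corner $u$ would be inside the triangle $p\,a_1b_{J+1}$.
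\end{enumerate}

Divide every slot into quarters of $2k$ sides. Its \emph{gate} is the vertex of $K$ between the third and fourth quarters. We remove the points of $Q\setminus K$ in \emph{moves}. A move chooses a remaining outer point $c$, and it uses one slot if $c$ is a terminal and two slots otherwise. It removes $c$ and all remaining points left of $vc$, where $v$ is the gate of the last slot it uses. Slots are used from left to right.

Suppose that $\nu\ge2$ outer points remain. Put $\kappa=1$ if the next slot is compulsory, and $\kappa=\min(k,\nu-1)$ otherwise. If a terminal is among the first $\kappa$ remaining outer points in the order from the next gate, let $c$ be the first such terminal. Otherwise let $c$ be the $\kappa$-th point in the order from the gate after that. By (O2), in the second case neither $c$ nor any point removed with it is a terminal. When one outer point remains, the last move chooses it and uses the final compulsory slot, together with the next unused slot if it needs two.

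There were at least $\tau+2$ outer points, so all compulsory slots are used. A move that starts at an optional slot removes a terminal, or removes $k$ outer points, or leaves at most one. So the $2q$ optional slots suffice. The number of slots used is congruent to $|T|-\tau$, hence to $\tau$, modulo $2$. Therefore an even number of optional slots is used, and each optional pair is used fully or not at all.

A move removes at most $k+w\le2k$ red points, including $c$. The triangles spanned by $c$ and the edges of $K$ have disjoint interiors. So in the second quarter of each slot used we can choose a side $e$ whose triangle contains no red point except $c$. We call $e$ a \emph{spoke side}. Its \emph{spoke cell} consists of $c$, the left end of $e$, and the points inside the triangle.

The lines from $c$ to the other vertices of these triangles divide the other points removed by the move into two or three \emph{parts}. The points left after the last move form one more part. Each part lies in the convex region cut out by its bounding lines and by the lines $vc$ of this move and the earlier ones. These regions and the triangles have disjoint interiors. Each region contains an interval of sides, delimited by spoke sides, gates or the ends of the window.

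By (O1), every point of a part sees a side in its interval. A red point then sees all sides of the same block. By the positions of the spoke sides and gates, the interval contains at least $2k$ sides of every block it meets. So Observation~\ref{Obs:Assign} applies to the part, with $\rho=2k$. For each side $e$ of the interval, form an \emph{outer cell} from the two ends of $e$ and the points given to $R_e$. Its hull lies both in $R_e$ and in the region of the part.

\step{Step 6: Gluing.}
The pieces now cover $Q$, and the inner cells and links lie in $K$. The other cells meet $K$ only along their own sides. The joints are the block vertices, except the right ends of spoke sides, and the non-terminal points $c$ chosen in the moves. Each joint lies in two pieces, and is a corner or an end of both.

An outer cell has two joints. A spoke cell has two joints, or a joint and a terminal. An inner cell contains an even number of block vertices, except for the very first and very last cells. So its number of block vertices and terminals is odd exactly when it has a compulsory slot. Each slot that is used takes away one joint. Hence every inner cell has a positive even number of joints and terminals, and we have a decomposition.

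Consecutive inner cells of a block are joined by an outer cell. Consecutive blocks are joined by a link and two outer cells. Every other cell is attached to an inner cell, so the union is connected. No cell has two red points, and Observations~\ref{Obs:Free} and~\ref{Obs:Glue} complete the proof.
\end{proof}

\section{Proof of Theorems~\ref{Thm:Main} and~\ref{Thm:Cycle}}

Let $C\ge1$ be the constant of Proposition~\ref{Prop:Chain}. For integers $t\ge2$ and $j\ge0$, put
\[
M_j=1280\,C\,t^{10}\,2^{5j/3},\qquad w_j=\lceil t\,2^{j/3}\rceil .
\]
Then $w_j\ge t$, $w_j^3\ge2^j$, and $M_j/40t^2\ge Ct^3w_j^5$.

\begin{proposition}\label{Prop:Deep}
Suppose that $|T|+2j+2\le t$ and $e(Q)\le2^j$, and that at least $M_j$ blue points have depth greater than $jt$ in $Q$. Then $(Q,T)$ is solvable.
\end{proposition}

\begin{proof}
We use induction on $j$. Fix a closure $\mu$.

\step{The case $j=0$.}
Let $z$ be a blue point that is not a corner. Forbidding an edge if necessary, we may assume $e(Q)=1$. Take a line through $z$, and through no other point, that separates the ends of the forbidden edge. Let $A$ and $B$ be the sets on its two open sides. If $|T\cap A|$ is odd, use the cells $A\cup\{z\}$ and $B\cup\{z\}$.

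Otherwise, two different pairs $(x,y)\in A\times B$ are consecutive in the cyclic order about $z$. Choose one for which $xy$ is not forbidden. Since $z$ is not a corner, the segment $xy$ meets the hulls of $A\cup\{z\}$ and $B\cup\{z\}$ only at its ends. If $x$ and $y$ are terminals matched by $\mu$, use the cells $A\cup\{z\}$ and $B$. If not, use the link $xy$ and the cells $A\cup\{z\}$ and $B\cup\{z\}$, deleting $x$ or $y$ from its cell if it is a terminal. In all cases Observations~\ref{Obs:Free} and~\ref{Obs:Glue} give a solution.

\step{The case $j\ge1$.}
Put $m=e(Q)$. Let $U$ be a set of blue points of depth greater than $jt$, with $|U|$ odd and $|U|\ge M_j-1$. For each direction take the directed line through the median point of $U$, and let the direction rotate. At finitely many \emph{critical} positions the line contains a second point of $Q$.

Let $\lambda(\ell)$ and $\rho(\ell)$ count the forbidden edges in the closed half-planes to the left and to the right of a critical line $\ell$. One of the two points on $\ell$ is blue, so $\lambda(\ell)+\rho(\ell)\le m$. For the next critical line $\ell'$ we have $\lambda(\ell)+\rho(\ell')\le m+1$. Indeed, an edge counted twice must join the two points met by the line at $\ell$ and at $\ell'$, other than the blue point about which it turns in between.

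Suppose that $\max(\lambda,\rho)>(m+1)/2$ on every critical line. Then $\lambda(\ell)>(m+1)/2$ implies $\lambda(\ell')>(m+1)/2$, and after half a turn we get $\rho(\ell)>(m+1)/2$ as well, a contradiction. So some critical line $\ell$ has at most $2^{j-1}$ forbidden edges in each closed half-plane.

Let $z\in U$ and $p$ be the points on $\ell$. Divide $Q$ along $\ell$ into two cells, both containing $z$. If $p$ is not a terminal and each open side has an even number of terminals, put $p$ in both cells. Otherwise put $p$ in one cell, chosen so that each cell has an odd number of terminals. This is a connected decomposition, and each cell has at most $|T|+2$ joints and terminals.

Each open side of $\ell$ contains at least $0.45M_j$ points of $U$. Call such a point \emph{lost} if its depth in its own cell is at most $(j-1)t$. If each side has at most $0.1M_j$ lost points, it retains at least $0.35M_j\ge M_{j-1}$ others. The induction hypothesis and Observation~\ref{Obs:Glue} then give a solution.

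Suppose instead that a cell $Q'$ has more than $0.1M_j$ lost points. Choose coordinates in which $\ell$ is vertical and $Q'$ lies to its left. Apply Observation~\ref{Obs:Shallow}, with $d=t^2$, to the lost points and the half-planes that determine their depths in $Q'$. This gives a chain $\Gamma$ with at least $M_j/40t^2$ vertices.

The half-plane of the first vertex of $\Gamma$ contains at most $(j-1)t$ points of $Q'$ and more than $jt$ points of $Q$. So it contains more than $t$ points of $Q\setminus Q'$, all to the right of $\Gamma$. To the right of $\Gamma$, the boundary of this half-plane lies below the line of every edge of $\Gamma$. These points therefore see all edges of $\Gamma$, and Proposition~\ref{Prop:Chain}, with $w=w_j$, shows that $(Q,T)$ is solvable.
\end{proof}

Both theorems now follow.

\begin{proof}[Proof of Theorems~\ref{Thm:Main} and~\ref{Thm:Cycle}]
If no edge is forbidden, the claims follow from Observation~\ref{Obs:Free}. For the cycle, close an SHP between two adjacent corners. Otherwise let $j\ge0$ be least with $e(P)\le2^j$, and put $t=2j+4$. Then $2^j\le2cn^{3/5}/\log^6n$. If $c$ is small enough, then $n$ is large, and we have
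\[
M_j\le n/4,\qquad jt\le\log^2n,\qquad 2e(P)\le n/4 .
\]
In particular, at most $n/4$ points are red.

Suppose that at least $n/4$ blue points have depth greater than $jt$. This holds under the hypothesis of Theorem~\ref{Thm:Cycle}. Proposition~\ref{Prop:Deep}, with $T$ empty or consisting of any two corners, gives the required cycle or SHP.

Otherwise at least $n/4$ points have depth at most $jt<t^2$. By Observation~\ref{Obs:Shallow}, $P$ contains a chain with at least $n/16t^2\ge Ct^3w_j^5$ vertices. Add two new points so far below $P$ that they see all edges of this chain and are corners of the enlarged set. Make them the terminals, and forbid no edge at them. Proposition~\ref{Prop:Chain} applies with $\tau=0$ and gives an SHP between the two new points. Deleting its two ends leaves an SHP of $P$ with no forbidden edge.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGHNR} M. Abellanas, J. Garc\'ia-L\'opez, G. Hern\'andez-Pe\~nalver, M. Noy, and P. A. Ramos, Bipartite embeddings of trees in the plane, \emph{Discrete Appl. Math.} \textbf{93} (1999), 141--148.

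\bibitem{A10} O. Aichholzer, S. Cabello, R. Fabila-Monroy, D. Flores-Pe\~naloza, T. Hackl, C. Huemer, F. Hurtado, and D. R. Wood, Edge-removal and non-crossing configurations in geometric graphs, \emph{Discrete Math. Theor. Comput. Sci.} \textbf{12}(1) (2010), 75--86.

\bibitem{AHA} F. Aurenhammer, F. Hoffmann, and B. Aronov, Minkowski-type theorems and least-squares clustering, \emph{Algorithmica} \textbf{20} (1998), 61--76.

\bibitem{CDJK} J. \v{C}ern\'y, Z. Dvo\v{r}\'ak, V. Jel\'inek, and J. K\'ara, Noncrossing Hamiltonian paths in geometric graphs, \emph{Discrete Appl. Math.} \textbf{155} (2007), 1096--1105. Preliminary version in Graph Drawing 2003.

\bibitem{HS} J. Hershberger and S. Suri, Applications of a semi-dynamic convex hull algorithm, \emph{BIT} \textbf{32} (1992), 249--267.

\bibitem{KP16} C. Keller and M. A. Perles, Blockers for simple Hamiltonian paths in convex geometric graphs of even order, arXiv:1607.01034.

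\bibitem{KP18} C. Keller and M. A. Perles, Blockers for simple Hamiltonian paths in convex geometric graphs of odd order, arXiv:1806.02178.

\bibitem{KPRU} C. Keller, M. A. Perles, E. Rivera-Campo, and V. Urrutia-Galicia, Blockers for non-crossing spanning trees in complete geometric graphs, arXiv:1201.4782.

\bibitem{KKLV} P. Kindermann, J. Kratochv\'il, G. Liotta, and P. Valtr, Three edge-disjoint plane spanning paths in a point set, arXiv:2306.07237.

\bibitem{ST} A. Sheyn and R. J. Tessler, Edge-removal and non-crossing perfect matchings, arXiv:1107.2314.

\end{thebibliography}

\end{document}
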